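\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\CMid}{CMid}
\DeclareMathOperator{\CMpd}{CMpd}
\DeclareMathOperator{\CMfd}{CMfd}
\DeclareMathOperator{\Gid}{Gid}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Gfd}{Gfd}
\DeclareMathOperator{\Gdim}{Gdim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\HH}{H}
\newcommand{\LT}{\otimes^{\operatorname{L}}}
\newcommand{\RG}{\operatorname{R}\!\Gamma}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
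\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Foxby's theorem and Cohen-Macaulay dimensions]
{Foxby's theorem fails for Cohen-Macaulay dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cohen-Macaulay homological dimension, semi-dualizing module,
totally reflexive module, perfect complex}

\subjclass[2020]{13D05, 13D09, 13H10}

\begin{abstract}
We construct local rings of any depth and any larger dimension which
have a non-zero module of finite length whose Cohen-Macaulay
injective, projective, and flat dimensions are all finite. So the
theorems of Foxby and Kimura have no Cohen-Macaulay analogue. The
analogue does hold when the two semi-dualizing modules involved are
reflexive with respect to a common one.
\end{abstract}

\maketitle

\section{Introduction}
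\label{sec:intro}

A single module can determine the nature of a local ring if it is
homologically finite on both the flat and the injective side. The
model is Foxby's theorem: if there is a complex whose depth, flat
dimension, and injective dimension are finite, then the ring is
Gorenstein; see \cite{Foxby1} and \cite{Foxby2}.

Holm showed in \cite{Holm} that, for modules, one of the two
dimensions can be relaxed to its Gorenstein counterpart. Christensen,
Foxby, and Holm asked in \cite{CFH} whether both can, and Kimura
recently proved in \cite{Kimura} that the answer is yes.

The next step is to the Cohen-Macaulay dimensions $\CMid$, $\CMpd$,
and $\CMfd$ of Holm and J\o rgensen. These were designed to behave
like the classical dimensions, with Cohen-Macaulay rings in the place
of regular ones. The main theorem of \cite{HJ1} contains half of a
Foxby theorem for them. It says that a local ring is Cohen-Macaulay
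with a dualizing module if it has a complex of finite depth for which
one of the two classical dimensions and the opposite Cohen-Macaulay
dimension are finite. Related results are in \cite{SWY}. In view of
Kimura's theorem, one would expect that both dimensions can be taken
to be Cohen-Macaulay dimensions.

We show that this is false. By theorem \ref{thm:failure}, for each
field $k$ and all integers $0 \leqslant t < d$ there is a local ring
$R$, essentially of finite type over $k$, of depth $t$ and dimension
$d$, with a non-zero module $M$ of finite length such that
\[
  \CMid_R M = \CMpd_R M = \CMfd_R M = t.
\]

The reason is that each Cohen-Macaulay dimension is an infimum over
semi-dualizing modules, and the injective and flat sides can use
different ones. Theorem \ref{thm:patterns} shows how independent the
choices can be. It gives non-Cohen-Macaulay rings with semi-dualizing
modules $C_1, \ldots, C_n$ for which every pattern of finiteness
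permitted by Kimura's theorem is realized by a module of finite
length.

Theorem \ref{thm:positive} records what survives. The Foxby theorem
holds if the two semi-dualizing modules are reflexive with respect to
a common semi-dualizing module. In particular, the classical
dimensions in \cite[thm.\ 5.1]{HJ1} can be relaxed to Gorenstein
dimensions. The case where the two semi-dualizing modules coincide is
Kimura's theorem, applied to a trivial extension.

The examples are made in two steps. We first produce a
non-Cohen-Macaulay ring with a totally reflexive artinian quotient.
This uses the extension theorem of Thomason and Trobaugh \cite{TT},
the method by which Roberts and Srinivas \cite{RS} turn perfect
complexes into modules, and a variant of Smoke's method \cite{Smoke}
for passing to cyclic modules. Such a ring contradicts the Gorenstein
version of Bass' question from \cite{CFH} and \cite{Takahashi}, but
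here it is only an ingredient, and no priority is claimed for it. By
Kimura's theorem, Gorenstein dimensions over this ring still obey
Foxby's theorem. The second step glues on a tensor power of the
quotient, so that the new ring is totally reflexive over the old one
in several independent ways.

Section \ref{sec:dims} recalls the dimensions and the facts we use
about them. Sections \ref{sec:perfect} and \ref{sec:gluing} carry out
the two steps, and section \ref{sec:Foxby} proves the theorems.

\begin{Setup}
Rings are commutative and noetherian. Complexes are indexed
homologically, $\Sigma$ is the suspension, and $\D(A)$ is the derived
category of $A$. Over a local ring, $(-)^{\vee}$ is Matlis duality. If
the ring is a $k$-algebra with residue class field $k$, then
$X^{\vee} \cong \Hom_k(X,k)$ for modules $X$ of finite length.
\end{Setup}

\section{Cohen-Macaulay dimensions and change of rings}
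\label{sec:dims}

A finitely generated $A$-module $C$ is semi-dualizing if the homothety
morphism $A \rightarrow \RHom_A(C,C)$ is invertible. A finitely
generated module $X$ is called $C$-reflexive if $\RHom_A(X,C)$ has
bounded homology and the biduality morphism
\[
  X \longrightarrow \RHom_A(\RHom_A(X,C),C)
\]
is invertible. Complexes over $A$ are regarded as complexes over the
trivial extension $A \ltimes C$ through the projection onto $A$.

\begin{Definition}[{\cite[sec.\ 2]{HJ1}}]
For a complex $M$ with bounded homology, $\CMid_A M$, $\CMpd_A M$, and
$\CMfd_A M$ are the infima of
\[
  \Gid_{A \ltimes C} M, \quad \Gpd_{A \ltimes C} M, \quad
  \mbox{and} \quad \Gfd_{A \ltimes C} M
\]
as $C$ runs through the semi-dualizing modules for $A$.
\end{Definition}

\begin{Remark}
\label{rmk:facts}
Let $A$ be local, let $C$ be a semi-dualizing module, and let $M$ be a
complex with bounded homology. We use the following known facts.
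\begin{enumerate}

\item If $X \neq 0$ is finitely generated then
$\Gpd_A X = \Gfd_A X = \Gdim_A X$. This number is finite if and only
if $X$ is $A$-reflexive, and then
\begin{align*}
  \Gdim_A X & = \sup \{\, i \mid \Ext_A^i(X,A) \neq 0 \,\} \\
            & = \depth A - \depth_A X.
\end{align*}
The residue class field has finite G-dimension if and only if $A$ is
Gorenstein. See \cite{Cbook}. Modules of G-dimension zero are called
totally reflexive.

\smallskip

\item We have $\RHom_{A \ltimes C}(M,A \ltimes C) \cong \RHom_A(M,C)$,
compatibly with the biduality morphisms; see
\cite[lem.\ 3.2]{HJ1}.

\smallskip

\item We have $\Gid_{A \ltimes C} M^{\vee} = \Gfd_{A \ltimes C} M$; see
\cite[lem.\ 4.6]{HJ1}.

\smallskip

\item The Gorenstein dimensions of $M$ over $A \ltimes A$ equal those
over $A$; see \cite[cor.\ 2.17]{HJ2}.

\smallskip

\item Suppose that $A$ has a dualizing complex $D$, and put
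$C^{\dagger} = \RHom_A(C,D)$. If $\Gfd_{A \ltimes C} M < \infty$ then
$M$ is in the Auslander class $\cA_{C^{\dagger}}$, and if
$\Gid_{A \ltimes C} M < \infty$ then $M$ is in the Bass class
$\cB_{C^{\dagger}}$; see \cite[thms.\ 2.16 and 4.6]{HJ2}. These classes
are triangulated. On them, the respective canonical morphisms
\[
  M \rightarrow \RHom_A(C^{\dagger},C^{\dagger} \LT_A M), \quad
  C^{\dagger} \LT_A \RHom_A(C^{\dagger},M) \rightarrow M
\]
are invertible.

\smallskip

\item If $\Gfd_A M$ is finite then so is
$\Gfd_{\widehat{A}}(\widehat{A} \otimes_A M)$, and if $\Gid_A M$ is
finite then so is $\Gid_{\widehat{A}} \RHom_A(\widehat{A},M)$; see
\cite[sec.\ 1]{CSW}.

\end{enumerate}
\end{Remark}

The next lemma is a form of Christensen's change of rings theorem
\cite[sec.\ 6]{Csd}.

\begin{Lemma}
\label{lem:restriction}
Let $B \rightarrow R$ be a module-finite homomorphism of local rings
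which makes $R$ a totally reflexive $B$-module. Then $C = \Hom_B(R,B)$
is a semi-dualizing module for $R$, and each $R$-module $X \neq 0$ of
finite length satisfies
\begin{align*}
  \Gpd_{R \ltimes C} X = \Gfd_{R \ltimes C} X & = \Gdim_B X, \\
  \Gid_{R \ltimes C} X & = \Gdim_B X^{\vee}.
\end{align*}
\end{Lemma}

\begin{proof}
We have $C \cong \RHom_B(R,B)$ in $\D(R)$, so adjunction gives
\[
  \RHom_R(-,C) \simeq \RHom_B(-,B)
\]
on $\D(R)$. This identifies biduality with respect to $C$ with
biduality over $B$. Evaluating at $R$, which is totally reflexive over
$B$, shows that $C$ is semi-dualizing. Evaluating at $X$ and using
remark \ref{rmk:facts}(1) and (2) gives the first line of equations.
The second follows from the first, applied to $X^{\vee}$, by remark
\ref{rmk:facts}(3) and $X \cong X^{\vee\vee}$.
\end{proof}

\begin{Lemma}
\label{lem:reflexive}
Let $\Lambda$ be a Gorenstein local ring, let $W$ be a maximal
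Cohen-Macaulay $\Lambda$-module, and let $B \neq 0$ be a quotient ring
of $\Lambda$ with $\pd_{\Lambda} B < \infty$. Then
$B \otimes_{\Lambda} W$ is totally reflexive over $B$.
\end{Lemma}

\begin{proof}
The module $W$ is a cokernel in an exact complex $F$ of finitely
generated free modules for which $F^* = \Hom_{\Lambda}(F,\Lambda)$ is
also exact. An exact complex of free modules stays exact when tensored
with a module of finite projective dimension, by induction on that
dimension. So $B \otimes_{\Lambda} F$ and its $B$-dual
$B \otimes_{\Lambda} F^*$ are exact. That is, $B \otimes_{\Lambda} F$
is a complete projective resolution of $B \otimes_{\Lambda} W$.
\end{proof}

\section{Finite projective dimension along a curve}
\label{sec:perfect}

\begin{Setup}
\label{set:Lambda}
In this section, $k$ is a field and
\[
  \Lambda = \bigl( k[x,y,a,b,u,v]/(ax+by,\; ux+vy)
            \bigr)_{(x,y,a,b,u,v)}.
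\]
This is a complete intersection of dimension $4$. Write $\fm$ for its
maximal ideal and $U = \Spec \Lambda \setminus \{ \fm \}$. We need
three quotients of $\Lambda$,
\begin{align*}
  W & = \Lambda/(x,y) \cong k[a,b,u,v]_{(a,b,u,v)}, \\
  P & = \Lambda/(a,b,u,v) \cong k[x,y]_{(x,y)}, \\
  V & = \Lambda/\fp \cong k[x]_{(x)},
        \quad \mbox{where } \fp = (a,b,u,v,y).
\end{align*}
Note that $W$ is a maximal Cohen-Macaulay module, and that the
supports of $W$ and $P$ meet only in $\fm$.
\end{Setup}

\begin{Lemma}
\label{lem:complex}
There is a perfect complex $X$ over $\Lambda$ whose restriction to $U$
is isomorphic to that of $V$ in the derived category of $U$.
\end{Lemma}

\begin{proof}
Where $x$ is invertible, the two equations of $\Lambda$ can be solved
for $a$ and $u$. Where $y$ is invertible, they can be solved for $b$
and $v$. So $\Lambda$ is regular at each point of $U \cap \Supp P$,
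and the coherent sheaves $P|_U$ and $V|_U$ are perfect complexes on
$U$. The exact sequence
\[
  0 \rightarrow P \stackrel{y}{\longrightarrow} P
    \longrightarrow V \rightarrow 0
\]
shows that the class of $V|_U$ in the Grothendieck group $K_0(U)$ of
perfect complexes is zero.

By \cite[prop.\ 5.2.2(a)]{TT}, a perfect complex on $U$ is isomorphic
to the restriction of a perfect complex on $\Spec \Lambda$ if and only
if its class is in the image of $K_0(\Spec \Lambda) \rightarrow
K_0(U)$. The lemma follows.
\end{proof}

\begin{Lemma}
\label{lem:module}
There is a finitely generated $\Lambda$-module $N$ with
\[
  \pd_{\Lambda} N < \infty, \quad \Supp N = \{ \fp,\fm \}, \quad
  \mbox{and} \quad N_{\fp} \cong V_{\fp}.
\]
\end{Lemma}

\begin{proof}
Take $X$ as in lemma \ref{lem:complex}. Its support is
$\{ \fp,\fm \}$, and $\HH_i X$ has finite length for $i \neq 0$. Fix a
system of parameters $g_1, \ldots, g_4$ of $\Lambda$ and put
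\[
  Z_s = \Lambda/(g_1^s, \ldots, g_4^s).
\]
These modules are perfect and vanish on $U$. So the cone of a morphism
$\Sigma^i Z_s^{\oplus r} \rightarrow X$ again has the properties in
lemma \ref{lem:complex}, and so has the fibre of a morphism
$X \rightarrow \Sigma^i Z_s^{\oplus r}$. It is enough to use these two
operations to remove all homology outside degree zero.

Suppose that the lowest homology of $X$ is in degree $i < 0$. Since
$X$ is supported on $\Spec V$ and $\fm = \fp + (x)$, there is a
distinguished triangle
\[
  \RG_{\fm} X \longrightarrow X \longrightarrow X_x \longrightarrow.
\]
Here $\HH_i(X_x) = 0$, so the map
\[
  \varinjlim_s \Hom_{\D(\Lambda)}(\Sigma^i Z_s,X)
  \cong \HH_i \RG_{\fm} X \longrightarrow \HH_i X
\]
is surjective. Hence there is a morphism
$\Sigma^i Z_s^{\oplus r} \rightarrow X$ which is surjective on
$\HH_i$. Its cone has no homology in degrees $\leqslant i$. After
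finitely many such steps, $X$ has no homology in negative degrees.

Now suppose that the highest homology of $X$ is in degree $i > 0$.
Embed $\HH_i X$ into $E(k)^{\oplus r}$, where $E(k)$ is the injective
hull of $k$. The embedding is induced by a morphism
$X \rightarrow \Sigma^i E(k)^{\oplus r}$. As $\Lambda$ is Gorenstein,
we have
\[
  E(k) \cong \HH^4_{\fm}(\Lambda) \cong \varinjlim_s Z_s,
\]
and as $X$ is perfect, the morphism factors through some
$\Sigma^i Z_s^{\oplus r}$. Let $X^{\prime}$ be the fibre of
$X \rightarrow \Sigma^i Z_s^{\oplus r}$. Then $\HH_i X^{\prime} = 0$,
while $\HH_j X^{\prime} \cong \HH_j X$ for $j \neq i, i-1$. So the
homology of $X^{\prime}$ lies in degrees $0, \ldots, i-1$. After
finitely many such steps, we reach a module.
\end{proof}

\begin{Lemma}
\label{lem:cyclic}
There is a quotient ring $A$ of $\Lambda$ with
$\pd_{\Lambda} A < \infty$ and $\Supp_{\Lambda} A = \{ \fp,\fm \}$.
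\end{Lemma}

\begin{proof}
Let $N$ be as in lemma \ref{lem:module} and let $N_0$ be its largest
submodule of finite length. Then $N/N_0$ embeds into
$N_{\fp} \cong V_{\fp}$. So it is a non-zero fractional ideal of the
discrete valuation ring $V$, and is therefore cyclic. Choose
$e \in N$ whose image generates $N/N_0$, and choose generators
$h_0, \ldots, h_r$ of $N_0$ with $r \geqslant 1$.

The annihilator of $N$ has radical $\fp$, which has height $3$, so it
contains a regular sequence $f_1, f_2, f_3$. Extend this to a system
of parameters by an element $f_4$. Replacing $f_4$ by a power, we can
assume $f_4N_0 = 0$. Put
\[
  J = (f_1,f_2)^r + (f_3,f_4).
\]
Since $\Lambda$ is Cohen-Macaulay, it is flat over the localized
polynomial ring $k[f_1, \ldots, f_4]_{(f_1, \ldots, f_4)}$, and $J$ is
extended from a monomial ideal of that ring. Hence
$\pd_{\Lambda} \Lambda/J < \infty$. Moreover, the relations between
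the monomial generators of $J$ are generated by the pairwise relations
\[
  \frac{w^{\prime}}{\gcd(w,w^{\prime})} [w]
  - \frac{w}{\gcd(w,w^{\prime})} [w^{\prime}].
\]

We claim that the assignments
\[
  f_1^if_2^{r-i} \mapsto h_i, \quad f_3 \mapsto 0, \quad f_4 \mapsto e
\]
define a homomorphism $\varphi : J \rightarrow N$. Indeed, consider a
term in a pairwise relation. Either its coefficient lies in
$(f_1,f_2,f_3)$ and so annihilates $N$, or it has the form $f_4[w]$
with $w \neq f_4$. In the second case $w$ is sent into $N_0$, which is
annihilated by $f_4$. So each term is sent to zero.

The homomorphism $\varphi$ is surjective. With
$A = \Lambda/\Ker \varphi$ we therefore get an exact sequence
\[
  0 \rightarrow N \longrightarrow A \longrightarrow \Lambda/J
    \rightarrow 0.
\]
The outer terms have finite projective dimension, and $\Lambda/J$ has
finite length. So $A$ has the desired properties.
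\end{proof}

\begin{Proposition}
\label{pro:base}
Let $0 \leqslant t < d$ and put
$Z = k[z_1, \ldots, z_t]_{(z_1, \ldots, z_t)}$. There are a finite
dimensional local $k$-algebra $S$ with residue class field $k$, a
local ring $B$ essentially of finite type over $k$, and a surjection
of $k$-algebras
\[
  B \longrightarrow T = S \otimes_k Z,
\]
such that $\dim B = d$, $\depth B = t$, and $T$ is totally reflexive
over $B$.
\end{Proposition}

\begin{proof}
Let $A$ be as in lemma \ref{lem:cyclic}. Since $x \notin \fp$, the
ring
\[
  S_1 = A \otimes_{\Lambda} W = A/(x,y)A
\]
is artinian. Put $c = d-t$ and $S = S_1^{\otimes c}$, with tensor
powers taken over $k$. Let $\Lambda^{\prime}$, $W^{\prime}$, and $B$
be the localizations of
\[
  \Lambda^{\otimes c} \otimes_k Z, \quad
  W^{\otimes c} \otimes_k Z, \quad \mbox{and} \quad
  A^{\otimes c} \otimes_k Z
\]
at the maximal ideal generated by all the variables.

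The ring $\Lambda^{\prime}$ is a complete intersection of dimension
$4c+t$. Its quotient $W^{\prime}$ is regular of the same dimension,
and so is a maximal Cohen-Macaulay module. Tensoring $c$ copies of a
finite free resolution of $A$ shows
$\pd_{\Lambda^{\prime}} B < \infty$. By lemma \ref{lem:reflexive}, the
quotient $B \otimes_{\Lambda^{\prime}} W^{\prime} \cong T$ is totally
reflexive over $B$. In particular,
\[
  \depth B = \depth T = t.
\]
Finally, $A$ modulo its nilradical is $V$. So $B$ modulo its
nilradical is a polynomial ring in $c+t$ variables localized at the
origin, and $\dim B = d$.
\end{proof}

\section{Gluing on a tensor power}
\label{sec:gluing}

\begin{Setup}
\label{set:R}
Let $B$, $S$, $Z$, and $T$ be as in proposition \ref{pro:base}, and
write $\overline{\beta}$ for the image in $T$ of $\beta \in B$. Fix
$n \geqslant 1$ and put
\[
  T_n = S^{\otimes n} \otimes_k Z.
\]
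Let $\mu : T_n \rightarrow T$ multiply the $n$ copies of $S$, and let
$\varepsilon_j : T \rightarrow T_n$ insert $S$ as the $j$'th tensor
factor. Both are homomorphisms of $Z$-algebras, and
$\mu\varepsilon_j$ is the identity. Consider the fibre product
\[
  R = \{\, (\beta,\tau) \in B \times T_n \mid
           \overline{\beta} = \mu(\tau) \,\}
\]
and the ring homomorphisms
\[
  \iota_j : B \longrightarrow R, \quad
  \iota_j(\beta) = (\beta,\varepsilon_j(\overline{\beta})),
  \quad 1 \leqslant j \leqslant n.
\]
\end{Setup}

\begin{Lemma}
\label{lem:R}
The ring $R$ is local with residue class field $k$, is essentially of
finite type over $k$, and has dimension $d$ and depth $t$. Each
$\iota_j$ makes $R$ a totally reflexive $B$-module.
\end{Lemma}

\begin{proof}
The projection $R \rightarrow B$ is a retraction of each $\iota_j$,
and its kernel is $0 \times \Ker \mu$. This ideal is nilpotent,
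because $\mu$ induces the identity of $Z$ modulo nilradicals. So $R$
is local with residue class field $k$, and has dimension $d$.

Through $\varepsilon_j$, the ring $T_n$ is a finitely generated free
$T$-module, and $\mu$ is a split surjection of $T$-modules. Since $T$
is local, $\Ker \mu$ is free, say of rank $s$. Through $\iota_j$ we
therefore have an isomorphism of $B$-modules
\[
  R \cong B \oplus T^{\oplus s}.
\]
The remaining claims now follow from proposition \ref{pro:base}.
\end{proof}

By lemma \ref{lem:restriction}, each $\iota_j$ gives a semi-dualizing
module for $R$,
\[
  C_j = \Hom_B(R,B), \quad \mbox{where $B$ acts through $\iota_j$}.
\]
Each of these modules only sees one tensor factor of $T_n$, in the
following sense.

\begin{Proposition}
\label{pro:factors}
Let $M_1, \ldots, M_n$ be non-zero finitely generated $S$-modules, and
view
\[
  M = M_1 \otimes_k \cdots \otimes_k M_n
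\]
as an $R$-module through
$R \rightarrow T_n \rightarrow S^{\otimes n}$, where the last map sends
each $z_i$ to zero. Then, for each $j$,
\begin{align*}
  \Gpd_{R \ltimes C_j} M = \Gfd_{R \ltimes C_j} M & = \Gdim_B M_j, \\
  \Gid_{R \ltimes C_j} M & = \Gdim_B M_j^{\vee}.
\end{align*}
\end{Proposition}

\begin{proof}
The module $M$ is non-zero of finite length, and
$M^{\vee} \cong M_1^{\vee} \otimes_k \cdots \otimes_k M_n^{\vee}$.
Through $\iota_j$, the ring $B$ acts on the $j$'th factor only. So as
$B$-modules, $M$ and $M^{\vee}$ are non-zero finite direct sums of
copies of $M_j$ and $M_j^{\vee}$, respectively. Now use lemma
\ref{lem:restriction}.
\end{proof}

\section{Foxby's theorem for the Cohen-Macaulay dimensions}
\label{sec:Foxby}

We start with the positive result, since it is needed to determine
which dimensions in proposition \ref{pro:factors} are infinite.

\begin{Lemma}
\label{lem:symmetry}
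Let $A$ be a local ring with residue class field $k$. Let $L$, $X$,
and $Y$ be in $\D(A)$, and put
\[
  G = X \LT_A L \quad \mbox{and} \quad M = L \LT_A Y.
\]
Suppose that $k \LT_A G$ and $k \LT_A M$ are non-zero, and that the
canonical morphism $M \rightarrow \RHom_A(G,G \LT_A M)$ is invertible.
Then the total homology of $k \LT_A L$ is one dimensional.
\end{Lemma}

\begin{proof}
By adjunction, the last hypothesis implies that each endomorphism of
$G \LT_A M$ in $\D(A)$ has the form $1_G \otimes \psi$ for an
endomorphism $\psi$ of $M$. Apply this to the automorphism $\sigma$ of
\[
  G \LT_A M = X \LT_A L \LT_A L \LT_A Y
\]
which interchanges the two copies of $L$.

Write $\overline{X} = \HH(k \LT_A X)$, and similarly for $L$ and $Y$.
By the K\"unneth formula, these three graded vector spaces are
non-zero, and $\sigma$ induces the map
\[
  \xi \otimes \ell \otimes \ell^{\prime} \otimes \eta
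  \longmapsto
  \pm\, \xi \otimes \ell^{\prime} \otimes \ell \otimes \eta
\]
on $\overline{X} \otimes_k \overline{L} \otimes_k \overline{L}
\otimes_k \overline{Y}$. Since $\sigma = 1_G \otimes \psi$, the right
hand side lies in the subspace
$\xi \otimes \ell \otimes \overline{L} \otimes \overline{Y}$. Taking
$\xi$ and $\eta$ non-zero, we see that any two non-zero homogeneous
elements $\ell$ and $\ell^{\prime}$ of $\overline{L}$ are
proportional.
\end{proof}

\begin{Theorem}
\label{thm:positive}
For a local ring $A$, the following are equivalent.
\begin{enumerate}

\item $A$ is Cohen-Macaulay and has a dualizing module.

\smallskip

\item There is a complex $M$ with bounded homology for which
$\depth_A M$, $\Gfd_A M$, and $\CMid_A M$ are finite.

\smallskip

\item There is a complex $M$ with bounded homology for which
$\depth_A M$, $\CMfd_A M$, and $\Gid_A M$ are finite.

\smallskip

\item There are semi-dualizing modules $C$, $C^{\prime}$, and $E$ with
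$C$ and $C^{\prime}$ both $E$-reflexive, and a complex $M$ with bounded
homology for which $\depth_A M$, $\Gfd_{A \ltimes C} M$, and
$\Gid_{A \ltimes C^{\prime}} M$ are finite.

\end{enumerate}
In {\rm (4)}, the module $E$ is necessarily dualizing.
\end{Theorem}

\begin{proof}
Let $k$ be the residue class field of $A$.

\medskip
\noindent
(1) $\Rightarrow$ (2) and (1) $\Rightarrow$ (3). By
\cite[thm.\ 5.1]{HJ1}, all modules have finite Cohen-Macaulay
dimensions. Take for $M$ the ring $A$, respectively, the injective
hull of $k$.

\medskip
\noindent
(2) $\Rightarrow$ (4) and (3) $\Rightarrow$ (4). For any
semi-dualizing module $E$, both $A$ and $E$ are $E$-reflexive. By
remark \ref{rmk:facts}(4), we can take $C = A$ and $E = C^{\prime}$ in
the first case, and $C^{\prime} = A$ and $E = C$ in the second.

\medskip
\noindent
(4) $\Rightarrow$ (1). We show that $E$ is dualizing. Let $D$ be a
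dualizing complex for $\widehat{A}$, and write
$(-)^{\dagger} = \RHom_{\widehat{A}}(-,D)$. Remark \ref{rmk:facts}(6),
applied to the two trivial extensions, and remark \ref{rmk:facts}(5)
give
\[
  \widehat{A} \otimes_A M \in \cA_{\widehat{C}^{\dagger}}
  \quad \mbox{and} \quad
  \RHom_A(\widehat{A},M) \in \cB_{\widehat{C^{\prime}}^{\dagger}}.
\]

Let $K$ be the Koszul complex on generators of the maximal ideal of
$A$, and put $N = K \otimes_A \RHom_A(\widehat{A},M)$. Since $K$ is
self-dual up to suspension and $K \rightarrow \widehat{A} \otimes_A K$
is a quasi-isomorphism, we have $N \cong K \otimes_A M$ in $\D(A)$.
The homology of $N$ is annihilated by the maximal ideal, so
multiplication $\widehat{A} \otimes_A N \rightarrow N$ is an
isomorphism in $\D(\widehat{A})$. Hence
$N \cong K \otimes_A \widehat{A} \otimes_A M$ in $\D(\widehat{A})$.
The Auslander and Bass classes are triangulated, so
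\[
  N \in \cA_{\widehat{C}^{\dagger}}
        \cap \cB_{\widehat{C^{\prime}}^{\dagger}}.
\]
Finiteness of $\depth_A M$ means that $K \otimes_A M$ has non-zero
homology. This homology is bounded and consists of $k$-vector spaces,
so $k \LT_{\widehat{A}} N \neq 0$.

From now on we work over $\widehat{A}$ and omit it from the notation.
Put
\[
  L = \widehat{E}^{\dagger}, \quad
  X = \RHom(\widehat{C},\widehat{E}), \quad
  X^{\prime} = \RHom(\widehat{C^{\prime}},\widehat{E}).
\]
Since $C$ is $E$-reflexive, $X$ has bounded finitely generated
homology, and Hom evaluation \cite[(A.4.24)]{Cbook} gives
\[
  \widehat{C}^{\dagger}
  \cong \RHom(\RHom(X,\widehat{E}),D)
  \cong X \LT L.
\]
In the same way,
$\widehat{C^{\prime}}^{\dagger} \cong X^{\prime} \LT L$. As $N$ is in
the Bass class, it follows that
\[
  N \cong L \LT Y \quad \mbox{with} \quad
  Y = X^{\prime} \LT \RHom(\widehat{C^{\prime}}^{\dagger},N).
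\]
As $N$ is in the Auslander class, lemma \ref{lem:symmetry} applies to
$N$ and $G = \widehat{C}^{\dagger}$. It shows that the minimal free
resolution of $L$ has total rank one, so $L$ is a suspension of
$\widehat{A}$. Hence $\widehat{E} \cong L^{\dagger}$ is a suspension
of $D$.

So $E$ has finite injective dimension over $A$. That is, $E$ is a
dualizing module, and $A$ is Cohen-Macaulay.
\end{proof}

Over a ring which is not Cohen-Macaulay, the case
$C = C^{\prime} = E$ says that no non-zero module of finite length has
finite Gorenstein flat and injective dimension over the same trivial
extension. The next theorem shows that, in general, nothing more can
be said.

\begin{Theorem}
\label{thm:patterns}
Let $k$ be a field, and let $0 \leqslant t < d$ and $n \geqslant 1$ be
integers. There is a local ring $R$, essentially of finite type over
$k$, of depth $t$ and dimension $d$, with semi-dualizing modules
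$C_1, \ldots, C_n$ which have the following property.

For any two disjoint subsets $I$ and $J$ of $\{ 1, \ldots, n \}$,
there is a non-zero $R$-module $M$ of finite length such that
\begin{align*}
  \Gpd_{R \ltimes C_j} M < \infty \; \Leftrightarrow \;
  \Gfd_{R \ltimes C_j} M < \infty \; & \Leftrightarrow \; j \in I, \\
  \Gid_{R \ltimes C_j} M < \infty \; & \Leftrightarrow \; j \in J.
\end{align*}
\end{Theorem}

\begin{proof}
Let $R$ and the $C_j$ be as in section \ref{sec:gluing}. We determine
which of the $S$-modules $S$, $k$, and $S^{\vee}$ have finite
G-dimension over $B$.

The Koszul complex on $z_1, \ldots, z_t$ over $T$ is a finite
resolution of $S$ by totally reflexive $B$-modules, so
\[
  \Gdim_B S < \infty.
\]
The ring $B$ is not Cohen-Macaulay, hence not Gorenstein, so
\[
  \Gdim_B k = \infty.
\]
Lemma \ref{lem:restriction}, applied to the identity of $B$, gives
\[
  \Gfd_{B \ltimes B} S = \Gdim_B S \quad \mbox{and} \quad
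  \Gid_{B \ltimes B} S = \Gdim_B S^{\vee}.
\]
By theorem \ref{thm:positive}, these cannot both be finite, so
\[
  \Gdim_B S^{\vee} = \infty.
\]

Now put
\[
  M_j = \left\{
  \begin{array}{ll}
    S        & \mbox{for } j \in I, \\
    S^{\vee} & \mbox{for } j \in J, \\
    k        & \mbox{otherwise}.
  \end{array}
  \right.
\]
Then $\Gdim_B M_j$ is finite precisely for $j \in I$, and
$\Gdim_B M_j^{\vee}$ is finite precisely for $j \in J$. By proposition
\ref{pro:factors}, the module
$M = M_1 \otimes_k \cdots \otimes_k M_n$ is as required.
\end{proof}

\begin{Theorem}
\label{thm:failure}
Let $k$ be a field and let $0 \leqslant t < d$ be integers. There is a
local ring $R$, essentially of finite type over $k$, of depth $t$ and
dimension $d$, with a non-zero module $M$ of finite length such that
\[
  \CMid_R M = \CMpd_R M = \CMfd_R M = t.
\]
\end{Theorem}

\begin{proof}
Apply theorem \ref{thm:patterns} with $n = 2$, $I = \{ 1 \}$, and
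$J = \{ 2 \}$, so that
\[
  M = S \otimes_k S^{\vee}.
\]
The module $C_1$ shows that $\CMpd_R M$ and $\CMfd_R M$ are finite,
and $C_2$ shows that $\CMid_R M$ is finite.

To find the values, let $C$ be any semi-dualizing module for $R$. Then
$\depth_R C = \depth R$ by \cite[sec.\ 3]{Csd}, so $R \ltimes C$ has
depth $t$. Both $M$ and $M^{\vee}$ have depth zero. By remark
\ref{rmk:facts}(1) and (3), each Gorenstein dimension of $M$ over
$R \ltimes C$ is therefore either $t$ or infinite. So the three infima
equal $t$.
\end{proof}

\begin{Remark}
The ring in theorem \ref{thm:failure} is not Cohen-Macaulay. So in
theorem \ref{thm:positive}, the Gorenstein dimensions in (2) and (3)
cannot be replaced by Cohen-Macaulay dimensions, and the module $E$ in
(4) cannot be dispensed with. Indeed, there is no semi-dualizing
module for $R$ with respect to which both $C_1$ and $C_2$ are
reflexive.

The rings used for theorem \ref{thm:failure} have nilpotent elements.
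We do not know whether there are examples which are domains.
\end{Remark}

\end{document}
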